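\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ivs}{\textup{(iv$^*$)}}
\begin{document}
\title{Attractor-repellor endomorphisms with singularities:\\
a counterexample, and a short proof of the corrected stability theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berger gave a criterion for the $C^\infty$-structural stability of attractor-repellor endomorphisms with singularities. It combines infinitesimal stability with transversality to the stable manifolds. We show, by a map of the two-torus, that the criterion is false as stated. It becomes true when transversality is required of the invariant vector fields rather than of the map. The added requirement is equivalent to the leafwise stability on which the original argument rests. We prove the corrected theorem by solving one linear equation along a one-parameter deformation and integrating the solution. The proof needs neither persistence of laminations nor Mather's theorem on composed mappings.
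\end{abstract}
\tableofcontents

\section{Motivations and statement of the results}

\subsection{Stability of endomorphisms}
Throughout, $M$ is a compact manifold without boundary, whose components may have different dimensions, and $f:M\to M$ is a $C^\infty$ map. The \emph{singular set} $S$ consists of the points where $Tf$ is not onto. We call $f$ \emph{$C^\infty$-structurally stable} when each $f'$ in some $C^\infty$ neighborhood of $f$ satisfies $f'\circ h=h\circ f$ for a homeomorphism $h$ of $M$.

The $C^1$-stable diffeomorphisms were characterized by Robbin \cite{Robbin}, Robinson \cite{Robinson} and Ma\~n\'e \cite{Mane}. Non-invertible stable maps without singularities were found by Shub \cite{Shub69} and by Iglesias, Portela and Rovella \cite{IPR10}, among others, and a recent preprint of Tikhomirov \cite{Ti} completes their $C^1$ characterization. Much less is known when $S\ne\emptyset$. Franke \cite{Fr} studied contractions, and \cite{IPR08} treats perturbations of complex polynomials. The general criterion is due to Berger \cite{Be}; see also \cite[\S5]{BeL}. We know of no other proof of it, and of no correction.

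\subsection{Infinitesimal stability}
Linearizing the conjugacy equation leads to the operator
\[L_f\sigma=\sigma\circ f-Tf\circ\sigma,\]
which takes vector fields to vector fields along $f$. A self-map is \emph{infinitesimally stable} when this operator is onto between the spaces of $C^\infty$ sections. A vector field $X$ is \emph{invariant} when $L_fX=0$.

In singularity theory the source and the target carry independent vector fields. In that setting Mather \cite{Ma} proved that infinitesimal stability of a proper map implies its stability. The idea of \cite{Be} is to use this theory on the wandering set, and hyperbolicity elsewhere.

\subsection{Statement of the main result}
\begin{defi}
The map $f$ is \emph{attractor-repellor} if its non-wandering set $\Omega$ splits into disjoint compact sets $R$ and $A$ as follows.
\begin{itemize}
\item We have $f(R)\subset R$, and for some $n\ge1$ the map $T_xf^n$ has a contracting inverse at every $x\in R$.
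\item The set $A$ is hyperbolic, is mapped bijectively onto itself, and contains the unstable manifolds of its points.
\end{itemize}
\end{defi}

Put $M'=M\setminus cl\big(\bigcup_{n\ge0}f^{-n}(\Omega)\big)$, and write $W^s_y$ for a small local stable manifold of $y\in A$. The main theorem of \cite{Be} (Theorem 1.5; all numbers refer to the arXiv text) asserts that an attractor-repellor map is $C^\infty$-structurally stable under four conditions:
\begin{itemize}
\item[(i)] $A$ is the closure of its periodic points;
\item[(ii)] $f^n(S)\cap\Omega=\emptyset$ for all $n\ge0$;
\item[(iii)] $f_{|M'}$ is infinitesimally stable;
\item[(iv)] $Tf^n(T_xM)+T_zW^s_y=T_zM$ whenever $y\in A$, $n\ge0$ and $z=f^n(x)\in W^s_y$.
\end{itemize}
\emph{This assertion is false, so it cannot be proved as it stands.}

\begin{thm}\label{counter}
There is an attractor-repellor endomorphism of the two-torus which satisfies \textup{(i)--(iv)} and is not $C^\infty$-structurally stable.
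\end{thm}

A perturbation displaces the stable manifolds, and a conjugacy has to follow them while respecting the singularities. The directions available for this are the values of invariant vector fields. They can form a smaller space than the image of $Tf^n$. We therefore replace (iv) by:
\begin{itemize}
\item[\ivs] for all $y\in A$ and $z\in W^s_y\setminus A$,
\[\{X(z):\ X\text{ a smooth invariant vector field on }M'\}+T_zW^s_y=T_zM.\]
\end{itemize}

\begin{thm}[Main result]\label{main}
An attractor-repellor endomorphism which satisfies \textup{(ii)}, \textup{(iii)} and \ivs{} is $C^\infty$-structurally stable.
\end{thm}

Condition (i) is not needed. The new condition asks for nothing beyond what the argument of \cite{Be} uses, as we now explain. Under (iv), the preimages $P_n=f^{-n}(P_0)$ of a small open disc $P_0$ of $W^s_y\setminus A$ are disjoint submanifolds. Say that $f$ is \emph{leafwise infinitesimally stable} if, for all such $P_0$ and all $N\ge1$, the operator $L_f$ sends the smooth vector fields of the manifold $P_0\sqcup\dots\sqcup P_N$ onto the smooth vector fields along
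\[f:P_1\sqcup\dots\sqcup P_N\to P_0\sqcup\dots\sqcup P_{N-1}.\]
The proof in \cite{Be} relies on this property, and its \S4.4 claims to deduce it from (iii) and (iv). That deduction is the step which fails.

\begin{prop}\label{compare}
Assume \textup{(ii)} and \textup{(iii)}. Then \ivs{} holds if and only if \textup{(iv)} holds and $f$ is leafwise infinitesimally stable.
\end{prop}

This is proved in Subsection \ref{s:compare} and is not used for Theorem \ref{main}.

\begin{coro}
The statement of \cite{Be} holds unchanged when $A$ is finite, and also when $S$ is empty.
\end{coro}
\begin{proof}
If $A$ is finite, its unstable manifolds are points, so $T_zW^s_y=T_zM$ and \ivs{} is trivial. If $S$ is empty, the maps $P_n\to P_{n-1}$ are submersions. The leafwise equation is then solved on $P_1,P_2,\dots$ in turn, starting from $\sigma=0$ on $P_0$.
\end{proof}

\subsection{The counterexample}\label{s:example}
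\begin{proof}[Proof of Theorem \ref{counter}]
Let $g$ be Smale's DA diffeomorphism of $\mathbb T^2$. We use the following classical facts; see \cite{Wi} or the section on the DA attractor in \cite{RobBook}. The non-wandering set of $g$ consists of a repelling fixed point $p$ and a hyperbolic attractor $A$. The attractor has dense periodic points, and its basin is $\mathbb T^2\setminus\{p\}$. The map $g$ preserves a linear foliation $\mathcal F$ of irrational slope. The stable manifolds of the points of $A$ are the lines of $\mathcal F$, the line through $p$ being cut in two at $p$.

\emph{Construction.} Take a small open neighborhood $U$ of $A$ with $g(\bar U)\subset U$. Take an open square $B$ with $\bar B\subset g^{-1}(U)\setminus\bar U$, identified affinely with $(-4,4)^2$ so that $\mathcal F$ is horizontal. Let $\kappa_0$ be an even smooth function, equal to $1$ on $[-2,2]$, supported in $(-3,3)$ and non-increasing on $[0,\infty)$. With $\kappa(x,y)=\kappa_0(x)\kappa_0(y)$ and $c=1/20$, put
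\[\varphi(x,y)=(1-\kappa)\,x+\kappa\,c\,x(x^2+y^2-1),\qquad \ell(x,y)=(\varphi(x,y),y).\]
Then
\[\varphi_x=(1-\kappa)+\kappa\,c\,(3x^2+y^2-1)+x\kappa_x\big(c(x^2+y^2-1)-1\big),\]
and the last term is non-negative. So $\varphi_x$ vanishes on the ellipse $\Gamma=\{3x^2+y^2=1\}$, is negative inside it, and is positive outside it. It follows that $\ell(B)=B$, and that the points with more than one preimage form the set
\[Z=\big\{(x,y):\ |y|<1,\ |x|\le 2c\,((1-y^2)/3)^{3/2}\big\}.\]
Note that $\bar Z\setminus Z$ consists of the two cusps $(0,\pm1)$. Extend $\ell$ by the identity outside $B$, and set $f=g\circ\ell$.

\emph{The hypotheses hold.} We have $f=g$ outside $B$, and $f(B)=g(B)\subset U\setminus A$. Hence every orbit except $\{p\}$ enters $U$, where $f=g$. So $f$ is attractor-repellor, with $\Omega=A\cup\{p\}=f^{-1}(\Omega)$ and $S=\Gamma$. This gives (i) and (ii). The map $Tf$ sends $T\mathcal F$ into itself and is invertible on $T\mathbb T^2/T\mathcal F$, which gives (iv). Condition (iii) is Lemma \ref{exlemma} below.

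\emph{The map is not stable.} For $|s|<1$ let $\ell_s$ be the conjugate of $\ell$ by the vertical translation by $s$, and let $f_s=g\circ\ell_s$. Then $f_s\to f$ in $C^\infty$ as $s\to0$. Let $Z_s$ be the set of points with more than one $f_s$-preimage. The property
\begin{center}
the orbit of some point of $\bar Z_s\setminus Z_s$ converges to a periodic orbit
\end{center}
is preserved by topological conjugacy. Now $\bar Z_s\setminus Z_s=\{g(0,s\pm1)\}\subset U$. So the property holds exactly when one of the points $(0,s\pm1)$ lies on the $g$-stable manifold of a periodic point of $A$. These manifolds are countably many dense lines or half-lines of $\mathcal F$. Thus the property holds for a dense countable set of $s$, and fails for all other $s$. Every neighborhood of $f$ therefore contains two maps which are not conjugate.
\end{proof}

\begin{lem}\label{exlemma}
The map $f=g\circ\ell$ is infinitesimally stable on $\mathbb T^2\setminus(A\cup\{p\})$.
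\end{lem}
The computation is given in Subsection \ref{s:exlemma}.

\begin{rema}
On the leaf $y=1$, the map $\ell$ is $x\mapsto cx^3$ near $0$, which is not infinitesimally stable. In \cite[\S4.4]{Be}, a solution on the manifold is projected to the leaves along the spaces $(Tf^n)^{-1}(TP_0^\perp)$. These spaces contain $\ker Tf^n$, which is tangent to the leaves. So they are not complements of the leaves at the points of $\Gamma$.
\end{rema}

\subsection{Links with earlier work}
The division into a dynamical part and a singularity part is Berger's. So is the gluing in Subsection \ref{s:glue}, which follows \cite[\S4.3]{Be}. Trivializing a deformation by a flow is the method of Thom and Levine; see \cite{GG}. Lemmas \ref{prep} and \ref{tower} are special cases of results of Mather (\cite{Ma}, and unpublished work written up by Baas and reproduced in \cite{Be}). We prove them directly from the local preparation theorem.

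The reduction to one parameter is the special curve lemma of \cite[2.8]{KM}; see \cite{Ah} for a related use. Solving the linear equation with invariant bundles extended from a fundamental domain goes back to \cite{Robbin}. Lifting a non-smooth vector field so that it stays uniquely integrable is an idea from Thom's isotopy lemmas. Condition \ivs{} is analogous to condition (TC2) of \cite{Ti}. The counterexample adapts the instability mechanism of Smale \cite{Sm} and Williams \cite{Wi}, with a cusp in place of a tangency.

Two things shorten the proof. First, a single parameter, considered only near $0$, removes the need for solutions depending continuously on a point of a function space. Mather's algebra then reduces to a short induction. Second, the invariant vector fields take the place of the laminations and of their persistence theorems.

\section{Proof of the main result}
We fix the setting, state one dynamical result and one result of singularity theory, and deduce Theorem \ref{main}. From now on $f$ is attractor-repellor and satisfies (ii), and $M$ is embedded in a Euclidean space $\R^\nu$.

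\subsection{Setting}\label{s:setting}
Let $M_0$ be the union of the components of $M$ which are periodic under $f$. Every orbit enters $M_0$. Each cycle of components contains an orbit of $\Omega$, along which $Tf$ is onto by (ii). So the components of a cycle have the same dimension, and $Tf$ is invertible on $M_0\setminus S\supset\Omega$.

In particular $f$ is a diffeomorphism near $A$, and the stable manifold theory of hyperbolic attractors applies \cite{ShubBook,RobBook}. It provides an open neighborhood $U$ of $A$ with the following properties, where $U_n=f^n(U)$.
\begin{itemize}
\item The map $f$ embeds a neighborhood of $\bar U$, with $\bar U_1\subset U$ and $\bigcap_nU_n=A$.
\item The local stable manifolds cover $\bar U$. Their tangent spaces form a continuous invariant bundle $E^s$.
\item For a suitable metric and some $\lambda<1$, both $Tf_{|E^s}$ and the inverse of the map induced on $TM/E^s$ have norm at most $\lambda$ over $\bar U$.
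\end{itemize}

\begin{lem}\label{orbits}
Every orbit enters $U$ or lands in $R$. Consequently $M'=\bigcup_{n\ge0}f^{-n}(U\setminus A)$, $f^{-1}(M')=M'$ and $S\subset M'$.
\end{lem}
\begin{proof}
Choose $n\ge1$, $\epsilon>0$ and $\mu<1$ such that, for all $y$ near $R$, the inverse branch of $f^n$ sending $f^n(y)$ to $y$ is a $\mu$-contraction on the $\epsilon$-ball about $f^n(y)$. If the orbit of $x$ avoids $U$, the points $y_j=f^{nj}(x)$ accumulate only on $R$. By compactness there is a large $i$ such that $y_i$ is $\epsilon$-close to $y_j$ for infinitely many $j$. For such $j>i$, pull $y_i$ back along $y_j,y_{j-1},\dots,y_i$. We get a point within $\mu^{j-i}\epsilon$ of $y_i$ which $f^{n(j-i)}$ sends to $y_i$. So $y_i$ is non-wandering, and $y_i\in R$.

Since $f(U\setminus A)\subset U\setminus A$, the complement of $\bigcup_nf^{-n}(\Omega)$ is thus the open set $\bigcup_nf^{-n}(U\setminus A)$. The other claims follow, using (ii) for the last.
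\end{proof}

The orbit space $Q=(U\setminus A)/(x\sim f(x))$ is a compact manifold, possibly empty, with fundamental domain $U\setminus U_1$. The projection extends to a smooth map $\pi:M'\to Q$ with $\pi\circ f=\pi$.

We also fix an open set $V$ and an integer $m\ge2$ such that
\begin{equation}\label{V}
U\cup S\subset V,\qquad f(\bar V)\subset V,\qquad \bar V\subset M'\cup A,\qquad f(\bar V\setminus U)\cap U_m=\emptyset.
\end{equation}
To find them, take $j$ with $f^j(S)\subset U\setminus A$. Choose open sets $V_0,\dots,V_j$ in turn, with $V_i$ relatively compact in $f^{-(j-i)}(U\setminus A)$, $V_0\supset S$ and $V_{i+1}\supset f(\bar V_i)$. Put $V=U\cup V_0\cup\dots\cup V_j$. The compact set $f(\bar V\setminus U)$ misses $A$, so it misses $U_m$ for large $m$.

A \emph{deformation} of $f$ is a smooth family $(f_t)_{t\in I}$ with $f_0=f$. Here $I$ is a compact interval around $0$, which we shrink whenever needed. Put $F(x,t)=(f_t(x),t)$ and $\tau=\partial_tf_t$. For a time-dependent vector field $\xi(x,t)\in T_xM$, we study the equation
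\begin{equation}\label{hom}
L_F\xi:=\xi\circ F-Tf_t\circ\xi=\tau.
\end{equation}
If it holds along an integral curve $\gamma$ of $\xi$, then $t\mapsto f_t(\gamma(t))$ is again an integral curve, by the chain rule.

\subsection{Result of the dynamical part}
\begin{thm}\label{dyn}
Assume \ivs. There is a compact set $K\subset M'$ with the following property. If a deformation satisfies $f_t=f$ on a fixed neighborhood of $K$, then for $I$ small, equation \eqref{hom} has a continuous solution on $M\times I$ with a unique integral curve through each point.
\end{thm}
The proof occupies Section \ref{s:dyn}.

\subsection{Result of the singularity part}
\begin{thm}\label{sing}
Assume \textup{(iii)}. Let $K\subset M'$ be compact and let $(f_t)$ be a deformation. There is a smooth family of diffeomorphisms $\phi_t$ of $M$, with $\phi_0=id$, such that $\phi_t^{-1}\circ f_t\circ\phi_t=f$ on $K$ for all small $t$.
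\end{thm}
The proof occupies Section \ref{s:sing}.

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{main}]
We first show that, in any deformation, $f_t$ is conjugate to $f$ for small $t$. Let $K$ be given by Theorem \ref{dyn}. Applying Theorem \ref{sing} to a compact neighborhood of $K$ in $M'$, we may assume that $f_t=f$ on this neighborhood. Let $\xi$ be the solution given by Theorem \ref{dyn}, and let $t\mapsto h_t(x)$ be its integral curve with $h_0(x)=x$. Integral curves exist on all of $I$, by Peano's theorem and compactness. Their uniqueness makes $h_t$ bijective and, by the Arzel\`a--Ascoli theorem, continuous. So $h_t$ is a homeomorphism. The curves $f_t(h_t(x))$ and $h_t(f(x))$ are integral curves with the same initial point. Hence $f_t\circ h_t=h_t\circ f$.

Now suppose that $f$ is not stable. There are then maps $g_n$, none conjugate to $f$, with $\|g_n-f\|_{C^n}\le2^{-n^2}$. Let $\psi$ be a smooth function supported in $(3/4,3/2)$ with $\psi(1)=1$. Let $\Pi$ be the retraction onto $M$ of a tubular neighborhood in $\R^\nu$. For small $t$ put
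\[f_t=\Pi\circ\Big(f+\sum_{n\ge1}\psi(2^nt)\,(g_n-f)\Big).\]
Any fixed derivative of the $n$-th term, of order $j$ in $t$, is $O(2^{nj-n^2})$. So this is a deformation of $f$. It satisfies $f_{2^{-n}}=g_n$ for large $n$, which contradicts the first paragraph.
\end{proof}

\section{A uniquely integrable solution of the linear equation}\label{s:dyn}
We prove Theorem \ref{dyn}. Take a smooth function $\chi$, equal to $1$ on $\bar V$ and supported in the open set $M'\cup A$. Put
\[K=\supp\chi\setminus U_m,\]
and let $(f_t)$ be a deformation equal to $f$ near $K$. We solve \eqref{hom} on $V$, then on $M$, and finally prove uniqueness of the integral curves.

\subsection{An unstable bundle spanned by invariant fields}
By \ivs{} and the compactness of $Q$, there are smooth invariant fields $X_1,\dots,X_k$ on $M'$ which span $TM/E^s$ over $\bar U\setminus A$. For $v\in\R^k$ write $X_x(v)=\sum_iv_iX_i(x)$. The space $X_x^{-1}(E^s_x)$ depends only on $\pi(x)$, and defines a continuous subbundle of $Q\times\R^k$. Choose a smooth complementary subbundle $H$, and put
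\[E^u_x=X_x(H_{\pi(x)}),\qquad x\in\bar U\setminus A.\]
This is a smooth invariant complement of $E^s$. Over $A$, let $E^u$ be the usual unstable bundle.

The bundle $E^u$ is continuous on $\bar U$. Indeed, extend $E^u_{|A}$ to a continuous complement $E'\cong TM/E^s$ of $E^s$ over $\bar U$, and write $E^u_x$ as the graph of $\Lambda_x:E'_x\to E^s_x$. Invariance gives $\|\Lambda_{f(x)}\|\le\lambda^2\|\Lambda_x\|+\epsilon(x)$, where $\epsilon$ is continuous and vanishes on $A$. So the maxima $c_n$ of $\|\Lambda\|$ on $\bar U_n\setminus U_{n+1}$ satisfy $c_{n+1}\le\lambda^2c_n+o(1)$, and tend to $0$.

We give $E^u$ the norm of $TM/E^s$, and $E^s\oplus E^u$ the maximum norm.

\subsection{Solution near the attractor and the singular orbits}
For $I$ small, $f_t$ embeds a neighborhood of $\bar U$, with $f_t(\bar U_m)\subset U_1$ and $f_t(U)\supset\bar U_{m+1}$. Since $f_t=f$ on $\bar V\setminus U_m$, it follows that $f_t(U)=U_1$ and $f_t(\bar V)=f(\bar V)$.

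Write $Tf_t=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in the splitting $E^s\oplus E^u$. On $\bar U\times I$, the equation $L_F\eta=\tau$ reads
\[\eta^s\circ F=a\eta^s+b\eta^u+\tau^s,\qquad \eta^u=d^{-1}(\eta^u\circ F-c\eta^s-\tau^u).\]
Consider the Banach space of continuous fields on $\bar U\times I$ whose stable component vanishes outside $U_1\times I$. The right-hand sides define an affine map of this space into itself. Indeed, the first one vanishes on $\partial U\times I$, where $\eta^s$, $b$ and $\tau$ are zero. So the new stable component, defined on $\bar U_1\times I$, extends continuously by zero. At $t=0$ we have $b=c=0$ and $\|a\|,\|d^{-1}\|\le\lambda$. Hence this affine map is a contraction for $I$ small. Let $\eta$ be its fixed point.

Over $\bar U\setminus U_m$ the equation says that $\eta(\cdot,t)$ is $f$-invariant. As $\eta$ lies in $E^u$ over $\bar U\setminus U_1$, it lies in $E^u$ over $\bar U\setminus U_m$. There it equals $X_x(v(\pi(x),t))$ for a unique $v(q,t)\in H_q$. The map $v$ is continuous, because $\pi:U\setminus\bar U_m\to Q$ is a surjective local diffeomorphism. We may thus extend $\eta$ continuously to $M\times I$ by
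\begin{equation}\label{eta}
\eta(x,t)=\chi(x)\,X_x\big(v(\pi(x),t)\big)\qquad\text{for }x\notin U_m,
\end{equation}
read as $0$ outside $\supp\chi$.

If $x\in V\setminus U$, then \eqref{eta} holds with $\chi=1$ at both $x$ and $f(x)$, by \eqref{V}. Since $\pi$ and the $X_i$ are invariant, $L_F\eta=0=\tau$ at $x$. So $\eta$ solves \eqref{hom} on $V\times I$.

\subsection{Extension to the whole manifold}
Take a smooth function $\theta$, equal to $1$ outside $V$ and to $0$ near $S\cup f(\bar V)$. For $I$ small, $f_t$ is a submersion on $\supp\theta$. Writing $^*$ for the adjoint, put
\[G=\theta\cdot(Tf_t)^*\big(Tf_t\,(Tf_t)^*\big)^{-1},\qquad G_n=G\cdot(G\circ F)\cdots(G\circ F^{n-1}).\]
The bundle map $G$ is smooth on $M\times I$, and is a right inverse of $Tf_t$ outside $V$.

By Lemma \ref{orbits}, $G_n(x,0)\to0$ for every $x$: either the orbit enters $U$ and the product is eventually zero, or it lands in $R$, where $G=Tf^{-1}$. By compactness, for $I$ small there is $n_0$ such that each point of $M\times I$ satisfies $\|G_n\|<1/2$ for some $n\in[1,n_0]$. Cutting orbits into such blocks shows that $\sup\|G_n\|$ decays exponentially.

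The error $r=\tau-L_F\eta$ vanishes on the forward invariant set $V\times I$. So the field
\[\zeta=-\sum_{n\ge0}G_{n+1}\cdot(r\circ F^n)\]
is continuous, vanishes on $V\times I$, and satisfies $\zeta=G(\zeta\circ F-r)$. Hence $L_F\zeta=r$, both inside and outside $V$. The field $\xi=\eta+\zeta$ therefore solves \eqref{hom} on $M\times I$, and
\begin{equation}\label{xi}
\xi=\eta+G\,(\xi\circ F-\tau-Tf_t\circ\eta).
\end{equation}

\begin{rema}\label{ext}
At $t=0$ the series is locally finite on $M'$, and its construction does not use \ivs. So a smooth field on $M'$ which solves a smooth equation $L_f\sigma=\tau$ on $V\setminus A$ can be changed outside $V$ into a smooth solution on $M'$. We use this only in Section \ref{s:last}.
\end{rema}

\subsection{Uniqueness of the integral curves}
Call $(x,t_0)$ \emph{good} if any two integral curves $\gamma,\tilde\gamma$ with $\gamma(t_0)=\tilde\gamma(t_0)=x$ agree near $t_0$. It suffices to show that all points are good. The curves $\gamma_n(t)=f_t^n(\gamma(t))$ and $\tilde\gamma_n(t)=f_t^n(\tilde\gamma(t))$ are integral curves through $x_n=f_{t_0}^n(x)$. So, for all $n$,
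\begin{equation}\label{close}
|\gamma_n(t)-x_n|,\ |\tilde\gamma_n(t)-x_n|\ \le\ |t-t_0|\,\sup|\xi|.
\end{equation}

\emph{Step 1: if $x\notin U$ and $F(x,t_0)$ is good, then $(x,t_0)$ is good.}
We have $\gamma_1=\tilde\gamma_1$ near $t_0$. If $x\in K$, then $f_t=f$ near $x$, so also $\pi\circ\gamma=\pi\circ\tilde\gamma$. If $x\notin K$, then $\eta=0$ near $x$. The only non-smooth terms in \eqref{eta} and \eqref{xi} are $v(\pi(\cdot),t)$ and $\xi\circ F$. Whenever they occur, they thus take equal values on the two curves. Hence $|\xi(\gamma,t)-\xi(\tilde\gamma,t)|=O(|\gamma-\tilde\gamma|)$, and Gronwall's lemma gives $\gamma=\tilde\gamma$ near $t_0$.

\medskip
\emph{Step 2: if $x\in M_0$ and no $x_n$ lies in $U$, then $(x,t_0)$ is good.}
An $f_{t_0}$-orbit starting in $V$ follows the $f$-orbit until it enters $U$. So no $x_n$ lies in $V$, and $G_j=(Tf_{t_0}^j)^{-1}$ along the orbit. Fix $j$ with $\sup\|G_j\|\le1/3$. For $t$ near $t_0$, the map $f_t^j$ at least doubles distances in a ball about $x_n$, of radius independent of $n$. By \eqref{close}, $|\gamma_{ij}-\tilde\gamma_{ij}|\ge2^i|\gamma-\tilde\gamma|$ for all $i$, on a fixed neighborhood of $t_0$. So $\gamma=\tilde\gamma$ there.

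\medskip
\emph{Step 3: if $x\in U$, then $(x,t_0)$ is good.}
Project $\tilde\gamma_n(t)-\gamma_n(t)$ orthogonally to $T_{\gamma_n(t)}M$. Let $s_n$ and $u_n$ be the norms of the stable and unstable components of the projection. For $t$ near $t_0$, $\max(s_n,u_n)$ is uniformly comparable to $|\tilde\gamma_n-\gamma_n|$. Fix $\mu\in(\lambda,1)$, and take $I$ small once and for all. For $t$ near $t_0$, Taylor's formula and \eqref{close} give, for all $n$,
\[s_{n+1}\le\mu\max(s_n,u_n),\qquad\text{and}\qquad u_{n+1}\ge\mu^{-1}u_n\ \text{ if }u_n\ge s_n.\]
An inequality $u_n>s_n$ would therefore persist and make $u_n$ unbounded. Hence
\begin{equation}\label{cone}
u_n\le s_n\quad\text{and}\quad s_{n+1}\le\mu s_n\qquad\text{for all }n.
\end{equation}
The diffeomorphism $F:U\times I\to U_1\times I$ and its inverse preserve integral curves, hence good points. Pulling $x$ back as long as possible leaves two cases.

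Suppose that $x$ has preimages $x_n\in U$ for all $n<0$. They lie in the compact subset $f_{t_0}(\bar U_1)$ of $U_1$. By induction, the curves $\gamma_n,\tilde\gamma_n$ are defined for all $n<0$ on a fixed neighborhood of $t_0$, since \eqref{close} keeps them in $U_1$. Then \eqref{cone} holds for all $n\in\mathbb Z$, and forces $s_0=u_0=0$.

Otherwise we may assume that $x\in U\setminus U_1$. Near $x$, the field $\xi=\eta$ takes its values in the smooth bundle $E^u$. Let $P_y$ be the orthogonal projection of $\R^\nu$ with kernel $E^u_y$. Put $w=\tilde\gamma-\gamma$ and $z=P_\gamma w$. The vectors $w$ and $z$ differ by an element of $E^u_\gamma$, so they have the same stable component. By \eqref{cone}, $|w|=O(s_0)=O(|z|)$. Since $P_y\,\xi(y,t)=0$,
\[\dot z=\Big(\frac{d}{dt}P_\gamma\Big)w+(P_\gamma-P_{\tilde\gamma})\,\xi(\tilde\gamma,t)=O(|w|)=O(|z|).\]
Gronwall's lemma gives $z=0$, and so $w=0$, near $t_0$.

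\medskip
Every $F$-orbit reaches a point covered by Step 2 or Step 3. Going back from the first such point by Step 1, we find that all points are good. This proves Theorem \ref{dyn}.\qed

\section{Infinitesimal stability gives smooth conjugacy on compact wandering sets}\label{s:sing}
We prove Theorem \ref{sing}. Fix a deformation $F$.

\subsection{The preparation theorem along a compact set}
For a compact set $Z\subset M$, let $\E_Z$ be the ring of germs along $Z\times\{0\}$ of smooth functions on $M\times I$. For a point $z$, the ring $\E_z$ is local, and its maximal ideal $\mathfrak m_z$ contains $t$. When $f(Y)\subset Z$, composition with $F$ turns $\E_Y$-modules into $\E_Z$-modules.

We use Nakayama's lemma and Malgrange's preparation theorem \cite[Ch.~IV, Theorem 3.6]{GG}. The latter says: \emph{if $f(x)=z$, and $C$ is a finitely generated $\E_x$-module with $\dim_\R C/\mathfrak m_zC<\infty$, then $C$ is finitely generated over $\E_z$.}

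\begin{lem}\label{prep}
Let $Z$ be compact, let $Y=f^{-1}(Z)$, and let $C$ be a finitely generated $\E_Y$-module. If $B\subset C$ is a finitely generated $\E_Z$-submodule with $C=B+tC$, then $C=B$.
\end{lem}
\begin{proof}
Fix $z\in Z$. For $x\in f^{-1}(z)$, let $J_x$ be the kernel of the surjection $\E_Y\to\E_x$, and put $C_x=C/J_xC$. An element of $C$ vanishes in $C_x$ exactly when it is annihilated by a function equal to $1$ near $(x,0)$.

For a finite set $P\subset f^{-1}(z)$, bump functions show that $C$ maps onto $C_P=\bigoplus_{x\in P}C_x$. Since $t\in\mathfrak m_z$, the generators of $B$ span the vector space $C_P/\mathfrak m_zC_P$. Its dimension is thus bounded independently of $P$. By Nakayama's lemma over $\E_x$, each non-zero $C_x$ contributes to this dimension. So only finitely many $C_x$ are non-zero, and we let $P$ consist of the corresponding points. By the preparation theorem, $C_P$ is finitely generated over $\E_z$. By Nakayama's lemma over $\E_z$, $B$ maps onto $C_P$.

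Given $c\in C$, there is therefore $b\in B$ such that $c-b$ vanishes in $C_x$ for every $x\in f^{-1}(z)$. Taking a finite sum of squares, we find $\psi\in\E_Y$, positive on $f^{-1}(z)\times\{0\}$, with $\psi\cdot(c-b)=0$. If $\beta$ is a smooth function on $M$ supported close enough to $z$, then $\psi$ divides $\beta\circ f_t$ in $\E_Y$. So $\beta c=\beta b\in B$. As $z$ was arbitrary, a finite partition of unity near $Z$ gives $c\in B$.
\end{proof}

\subsection{Solution along the preimages of a point}
\begin{lem}\label{tower}
Let $q\in M'$, $N\ge1$ and $Y_n=f^{-n}(q)$. There is a smooth field on $M\times I$ which solves \eqref{hom} near $(Y_1\cup\dots\cup Y_N)\times\{0\}$.
\end{lem}
\begin{proof}
The $Y_n$ are compact subsets of $M'$. They are disjoint, because $q$ is not periodic. Let $\Theta_n$ and $\Xi_n$ be the spaces of germs along $Y_n\times\{0\}$ of smooth fields with values in $T_xM$ and in $T_{f_t(x)}M$ respectively. Both are finitely generated over $\E_{Y_n}$, by the projections of a basis of $\R^\nu$. Put $C_{N+1}=0$ and, for $1\le k\le N$,
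\[C_k=(\Xi_k\oplus\dots\oplus\Xi_N)\big/L_F(\Theta_k\oplus\dots\oplus\Theta_N),\]
where the fields in the denominator are taken to be zero near $Y_{k-1}\times\{0\}$. Let $\E_{Y_k}$ act on $\Theta_n$ and $\Xi_n$ through $F^{n-k}$. Then $L_F$ is linear, so $C_k$ is an $\E_{Y_k}$-module. Let $B_k\subset C_k$ be the set of classes of $(\xi\circ F,0,\dots,0)$ with $\xi\in\Theta_{k-1}$. It is a finitely generated $\E_{Y_{k-1}}$-submodule.

We show that $C_k=B_k$ by descending induction; the case $k=1$ gives the lemma. By induction, $C_{k+1}$ is finitely generated over $\E_{Y_k}$. So is $C_k$, which is a quotient of $\Xi_k\oplus C_{k+1}$. Let $\omega\in\Xi_k\oplus\dots\oplus\Xi_N$. By (iii) there is a field $\sigma$, independent of $t$, such that the germ $\omega-L_F\sigma$ vanishes at $t=0$. This germ is then divisible by $t$. Hence $C_k=B_k+tC_k$, and Lemma \ref{prep} gives $C_k=B_k$.
\end{proof}

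\subsection{From local to global: proof of Theorem \ref{sing}}\label{s:glue}
Let $K'$ be a compact neighborhood of $K$ in $M'$. Some iterate of $K'$ is a compact subset of $U\setminus A$, and so misses some $\bar U_j$. Put $D=\bar U_j\setminus U_{j+1}$, and take $N$ with $f^N(K')\subset U_{j+1}$. Then $D$ misses $K'\cup f^{N+1}(K')$, and every orbit starting in $K'$ meets $D$ at a time between $1$ and $N$.

For $q\in D$, let $\xi_q$ be given by Lemma \ref{tower}. Take a smooth function $\beta_q\ge0$ with $\beta_q(q)>0$. Choose its support so small that it misses $K'\cup f^{N+1}(K')$, and that $L_F\xi_q=\tau$ near $f^{-n}(\supp\beta_q)\times\{0\}$ for $1\le n\le N$. Keep finitely many $q$, with $\sum_q\beta_q>0$ on $D$, and set
\[\rho_q=\sum_{n=0}^N\beta_q\circ f_t^n,\qquad\rho=\sum_q\rho_q.\]
For $I$ small, we have on $K'\times I$
\[\rho_q\circ F-\rho_q=\beta_q\circ f_t^{N+1}-\beta_q=0,\qquad\rho_q\,L_F\xi_q=\rho_q\,\tau,\qquad\rho\circ F=\rho>0.\]
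So $\xi=\rho^{-1}\sum_q\rho_q\xi_q$ is smooth near $(K'\times I)\cup F(K'\times I)$, and solves \eqref{hom} on $K'\times I$. Extend it to $M\times I$ with a cut-off function, and let $\phi_t$ be its flow. For small $t$ we have $\phi_t(K)\subset K'$. For $x\in K$, the curve $f_t(\phi_t(x))$ is then the integral curve starting at $f(x)$. That is, $f_t\circ\phi_t=\phi_t\circ f$ on $K$.\qed

\medskip
The proof of Theorem \ref{main} is now complete.

\section{Proofs of the remaining statements}\label{s:last}

\subsection{Proof of Proposition \ref{compare}}\label{s:compare}
Write $P=P_0\sqcup\dots\sqcup P_N$. A function given on $P_0$, or near it, is extended to the $n$-th preimage by composition with $f^n$. Multiplication by such a function commutes with $L_f$.

Assume \ivs. Condition (iv) follows from (ii) when $z\in A$, and from $X(z)=Tf^n(X(x))$ otherwise. So $Tf$ identifies the normal bundles of the $P_n$. Let $\tau$ be a leafwise field along $f$. Write $1=\sum_j\beta_j^2$ on $P_0$, where the $\beta_j$ have locally finite compact supports. Extend each $\beta_j\tau$ to $M'$, and solve $L_f\sigma_j=\beta_j\tau$ by (iii). Then $\sigma=\sum_j\beta_j\sigma_j$ is a section of $TM_{|P}$ with $L_f\sigma=\tau$, so its normal component is invariant. By \ivs, this component agrees on $P_0$ with that of some $\sum_ia_iX_i$, with $X_i$ invariant and $a_i$ smooth on $P_0$. They then agree on $P$, and $\sigma-\sum_ia_iX_i$ is a solution tangent to $P$.

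Conversely, assume (iv) and leafwise infinitesimal stability. By invariance, it suffices to check \ivs{} at $z\in U_m\setminus A$. Take a small open ball $O\ni z$, with closure in $U_m\setminus A$ and disjoint from its forward images. Take a submersion $u:O\to\R^l$ whose zero set $P_0$ is the local stable disc through $z$. Choose $N$ such that $f^{-n}(O)\cap V=\emptyset$ for $n>N$, and put $\hat O=\bigsqcup_{n=0}^Nf^{-n}(O)$. By (iv), $0$ is a regular value of $u$ on $\hat O$, with level set $P$.

Given $e\in\R^l$, choose a field $Y$ on $\hat O$ with $du(Y)=e$ along $P$. On $P\setminus P_0$, the field $L_fY$ is tangent to $P$. Subtracting from $Y$ an extension of a leafwise solution, we may assume that $L_fY=0$ there. Let $\beta$ be a bump function on $O$ with $\beta(z)=1$. By Hadamard's lemma, $\beta L_fY=\sum_iu_i\tau_i$ on $\hat O\setminus O$, with $\tau_i$ smooth and compactly supported in $\hat O\setminus O$. Solve $L_f\sigma_i=\tau_i$ by (iii), and put
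\[X=\beta\Big(\beta Y-\sum_iu_i\sigma_i\Big).\]
This field has compact support in $\hat O$. It satisfies $L_fX=0$ on $\hat O\setminus O$, and $du(X(z))=e$.

Push $X_{|O}$ forward to the sets $f^n(O)$, $n\ge1$, and extend by zero to $M'$. By \eqref{V}, a point of $V$ which is sent into $f^n(O)$, $n\ge1$, lies in $f^{n-1}(O)$. Together with the choice of $N$, this gives $L_fX=0$ on $V\setminus A$. Remark \ref{ext} makes $X$ invariant on $M'$ without changing $X(z)$. Since $e$ was arbitrary, \ivs{} holds.\qed

\subsection{Proof of Lemma \ref{exlemma}}\label{s:exlemma}
We return to the notation of Subsection \ref{s:example}. Let $\tau$ be a smooth field along $f_{|M'}$. With $V_0=(-3/2,3/2)^2\subset B$, the set $V=U\cup V_0$ satisfies \eqref{V}. By Remark \ref{ext}, it suffices to solve $L_f\sigma=\tau$ on $V\setminus A$.

\emph{Solution on $V_0$.} The sets $B$ and $g(B)$ are disjoint. So we may prescribe independently $\sigma=(\sigma_1,\sigma_2)$ on $B$ and $\sigma=g_*(\alpha,\beta)$ on $g(B)$. With $Tg^{-1}\circ\tau=(\tau_1,\tau_2)$, the equation on $(-2,2)^2$ becomes
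\[\sigma_2=\beta\circ\ell-\tau_2,\qquad \varphi_x\,\sigma_1=\alpha\circ\ell-\varphi_y\cdot(\beta\circ\ell)-(\tau_1-\varphi_y\tau_2).\]
The function $\varphi_x$ vanishes to first order on $\Gamma$, and nowhere else. So we only need $\alpha,\beta$ for which the last right-hand side vanishes on $\Gamma$.

Separating the even and odd parts in $x$, write
\[\tau_1-\varphi_y\tau_2=e(y)+2cx\,o(y)\quad\text{on }\Gamma.\]
The functions $e$ and $o$ can be taken smooth on $\R$. At $y=\pm1$ this is Whitney's theorem \cite{Wh} that a smooth even function of $x$ is a smooth function of $x^2$, since $x^2=(1-y^2)/3$ on $\Gamma$. Also, on $\Gamma$ we have $\varphi=-2cx^3$ and $\varphi_y=2cxy$, whence $2cx=y\varphi_y-3\varphi$. So
\[\alpha(x,y)=e(y)-3x\,o(y),\qquad\beta(x,y)=-y\,o(y)\]
have the required property. After cutting off, we get a smooth field $\sigma_0$ on $M'$ such that $r=\tau-L_f\sigma_0$ vanishes on $V_0$.

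\emph{Solution on $U\setminus A$.} Let $\rho$ be a smooth function, equal to $1$ on $\bar U$ and supported in $g^{-1}(U)\setminus\bar B$. Put
\[\sigma_+=\sum_{n\ge1}Tg^{n-1}\circ(\rho r)\circ g^{-n}.\]
The $n$-th term is supported in $U_{n-1}$. So the sum is locally finite on $M'$, and it satisfies $L_g\sigma_+=\rho r$. Moreover $\sigma_+$ vanishes on $B\cup g(B)$, and $f=g$ outside $B$. Hence $L_f\sigma_+=\rho r$ as well. Since $\rho r=r$ on $V\setminus A$, the field $\sigma_0+\sigma_+$ solves the equation there.\qed

\end{document}
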